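# Beyond $H^{1/4}$: sharp pointwise convergence for Schrödinger equations with potentials of quadratic growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sjögren and Torrea proved that solutions of the one-dimensional Hermite–Schrödinger equation converge almost everywhere to initial data in $H^{1/4}=B^{1/4}_{2,2}$. We prove that convergence holds on the Besov space $B^{1/4}_{2,q}$ if and only if $q<4$. For $2\le q\le4$, the largest Hausdorff dimension of a divergence set is exactly $q/4$. These results are new even for the free equation. They hold for all time-dependent potentials with bounded Hessian, and for a somewhat larger class. For the same potentials on $\mathbb R^d$ we show that the Sobolev threshold is $d/(2d+2)$. If the Hessian is allowed to grow, however slowly, convergence can fail for data lying in every $H^s$.

## 1. Introduction

We study the convergence $u(t,x)\to f(x)$, as $t\to0^+$, for
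$$i\partial_tu=-\Delta u+V(t,x)u,\qquad u(0)=f,\qquad x\in\mathbb R^d .$$

### Previous results

For $V=0$ and $d=1$, almost everywhere convergence holds on $H^s$ if and only if $s\ge1/4$ (Carleson [Ca], Dahlberg–Kenig [DK]). Sjögren and Torrea [ST, Theorem 2] proved the same for $V=x^2$, in both the ordinary and the Hermite–Sobolev spaces.

For $V=0$ and $1/4\le s\le1/2$, the maximal dimension of a divergence set is $1-2s$ [BBCR]. It therefore jumps from $1/2$ to $1$ when $s$ drops below $1/4$.

Bez, Lee and Nakamura [BLN, §5.1] raised the problem of extending Carleson's theorem to Besov spaces $B^{1/4}_{2,q}$ with $q>2$, and obtained a substitute estimate involving BMO. The estimates for orthonormal systems in [BLN, BKS] control the Littlewood–Paley square function of the solution. This does not bound $\sup_t|u|$.

Put $s_d=d/(2d+2)$. For $V=0$ and $d\ge2$, convergence holds for $s>s_d$ (Du–Guth–Li [DGL], Du–Zhang [DZ]) and fails for $s<s_d$ (Bourgain [B]). Lee and Rogers [LR] transferred local maximal estimates to $V=|x|^2$, and Cho, Lee and Vargas [CLV] to $V=\sum\omega_j(t)x_j^2$. See [JKS] for recent extensions. These transference results use explicit formulas for quadratic Hamiltonians and concern open ranges $s>s_0$. Choi [Ch] treated $H^{1/4}(\mathbb R)$ for some potentials with global integrability, such as $V\in L^2$.

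### Setting

Call a real function $V$ on $[0,1]\times\mathbb R^d$ **admissible** if $V$ and $\nabla_xV$ are continuous and, for some $A$,
$$|\nabla V(t,x)-\nabla V(t,y)|\le A(1+|x-y|).$$
This includes $V=0$, $V=\pm|x|^2$, and every $C^2$ potential with bounded spatial Hessian.

Let $U(t,\tau)$ be the propagator, and write $u(t)=U(t)f=U(t,0)f$. Let $T=T(A,d)\in(0,1]$ be the time given by Lemma 5. For $V=|x|^2$, any $T<\pi/4$ will do. For an open time interval $J$ put
$$\mathcal M_Jf(x)=\operatorname*{ess\,sup}_{t\in J}|u(t,x)|,\qquad \mathcal M=\mathcal M_{(0,T)} .$$
As in [ST], limits in $t$ are taken after modification on a null set of times.

Let $d=1$ and $f\in H^s$ for some $s>0$. By Lemma 5, $u(\cdot,x)\in L^2(0,T)$ is then defined for *every* $x$. Call $x$ *regular* if both of the following hold:

- the limit $f(x):=\lim_{\varepsilon\to0}\frac1{2\varepsilon}\int_{x-\varepsilon}^{x+\varepsilon}f$ exists;
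- $u(\cdot,x)$ agrees a.e. with a continuous function on $[0,T]$ whose value at $0$ is $f(x)$.

The **divergence set** $D(f)$ is the set of points that are not regular.

Let $P_0$ be the Fourier projection to $|\xi|\le1$, and for $j\geq 1$ let $P_j$ be the projection to $2^{j-1}<|\xi|\le2^j$. Put $c_j(f)=2^{j/4}\|P_jf\|_2$, and let $(c_k^*)_{k\ge1}$ be the decreasing rearrangement of this sequence. For $1<p<\infty$ and $1\le r<\infty$, define the space $X^{p,r}$ by
$$\|f\|_{p,r}=\|c(f)\|_{\ell^{p,r}}=\Big(\sum_{k\ge1}k^{r/p-1}(c_k^*)^r\Big)^{1/r}<\infty .$$
It is a Banach space under an equivalent norm. It contains the Schwartz class densely and embeds in $H^s$ for all $s<1/4$. Moreover
$$X^{q,q}=B^{1/4}_{2,q},\qquad B^{1/4}_{2,q}\subset X^{p,1}\quad\text{for }q<p .$$
The Hermite version $X^{p,r}_{\mathcal L}$ is defined in the same way from the spectral projections of $\mathcal L^{1/2}$, where $\mathcal L=-\partial_x^2+x^2$.

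A Borel measure $\mu$ on $\mathbb R$ is *$\alpha$-dimensional* if $\mu(I)\le|I|^\alpha$ for all intervals $I$. We write $\mathcal H^\alpha$ for Hausdorff measure and $B_R=B(0,R)$.

### New results

**Theorem 1.** Let $d=1$ and let $V$ be admissible.

**(a)** If $2<p\le4$ and $f\in X^{p,1}$, then $\mathcal H^{p/4}(D(f))=0$. For every $p/4$-dimensional measure $\mu$ supported in $B_R$,
$$\|\mathcal Mf\|_{L^{p,\infty}(\mu)}\le C_{V,R,p}\|f\|_{p,1}.\tag{1}$$

**(b)** Let $2\le p\le4$ and $1<r<\infty$. There is a closed set $K$ with $\mathcal H^{p/4}(K)>0$, and with $K=\mathbb R$ if $p=4$, such that a Baire-generic $f\in X^{p,r}$ satisfies
$$\operatorname*{ess\,lim\,sup}_{t\to0^+}|u(t,x)|=\infty\quad\text{for every }x\in K .$$

**(c)** Both statements remain true for the spaces $X^{p,r}_{\mathcal L}$.

Applying (a) with $p>q$ and (b) with $p=r=q$ gives the following.

**Corollary.** Let $d=1$ and let $V$ be admissible, for example $V=0$ or $V=x^2$. Almost everywhere convergence holds for all $f\in B^{1/4}_{2,q}$ if and only if $q<4$. Furthermore,
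$$\max_{f\in B^{1/4}_{2,q}}\dim_H D(f)=\frac q4\qquad(2\le q\le4).$$

This strengthens every part of [ST, Theorem 2], and it fills the jump in [BBCR] continuously. For example, $f\in L^2$ and $\|f(\cdot+h)-f\|_2\lesssim|h|^{1/4}(\log\frac1{|h|})^{-\beta}$ for small $h$ now give convergence when $\beta>1/4$. The $H^{1/4}$ theorem requires $\beta>1/2$.

**Theorem 2.** Let $d\ge1$ and let $V$ be admissible.

**(a)** Let $0<s\le1/2$. If a.e. convergence holds on $H^s(\mathbb R^d)$ for the free equation, then it holds on $H^s(\mathbb R^d)$ for $V$, with the same $s$. The same implication holds for the local estimates $\|\mathcal Mf\|_{L^2(B_R)}\le C_R\|f\|_{H^s}$.

**(b)** For the potential $V$, a.e. convergence and the local estimates hold on $H^s$ when $s>s_d$. Almost everywhere convergence fails for some $f\in H^s$ when $0\le s<s_d$.

We do not treat the free endpoint $s=s_d$ for $d\ge2$. By (a), a positive result there passes to every admissible potential.

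**Theorem 3.** Let $\Omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There are a smooth time-independent $V\ge0$ on $\mathbb R^d$ with $\|\nabla^2V(x)\|\le\Omega(|x|)$, and an $f\in\bigcap_sH^s$, such that $\operatorname*{ess\,lim\,sup}_{t\to0^+}|u(t,x)|=\infty$ for almost every $x$.

Section 2 proves a new maximal inequality for the free flow. Section 3 shows that every solution is locally a free solution plus better terms, which replaces the Mehler formula used in [ST]. The remaining sections prove the theorems.

## 2. A maximal inequality for the free flow

**Proposition 4.** Let $1/2<\alpha\le1$ and $p=4\alpha$, and let $\mu$ be $\alpha$-dimensional. For $j\in\mathbb Z$ let $f_j\in L^2(\mathbb R)$ have Fourier support in $2^{j-1}\le|\xi|\le2^j$, and put $c_j=2^{j/4}\|f_j\|_2$. Then
$$\Big\|\sup_{t\in\mathbb R}\sum_j|e^{it\Delta}f_j|\Big\|_{L^{p,\infty}(\mu)}\le C_\alpha\|c\|_{\ell^{p,1}} .$$

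The linearization and kernel bounds below are classical [Ca, BBCR]. The new step is to split the set into as many pieces as there are frequencies, ordered by the maximizing time. A partition of time by equal mass also underlies the Christ–Kiselev lemma.

*Proof.* **Kernel bounds.** Take a real $\psi\in C_c^\infty$ supported in $1/4\le|\xi|\le2$ and equal to $1$ on $1/2\le|\xi|\le1$. Set
$$K_j(x,t)=2^{-j/2}\int e^{i(x\xi-t\xi^2)}\psi(2^{-j}\xi)^2\,d\xi .$$
The trivial bound and van der Corput's lemma give
$$|K_j(x,t)|\lesssim\min\big(2^{j/2},(2^j|t|)^{-1/2}\big).\tag{2}$$
Unless $2^{j-3}|t|\le|x|\le2^{j+3}|t|$, the derivative of the phase has size $\gtrsim|x|+2^j|t|$, and we can integrate by parts twice. Hence
$$|K_j(x,t)|\lesssim \frac{2^{j/2}}{(1+2^j|x|)^{2}}+|x|^{-1/2}\mathbf 1_{\{2^{j-3}|t|\le|x|\le2^{j+3}|t|\}} .\tag{3}$$
Summing in $j$ gives
$$\sum_j|K_j(x,t)|\lesssim|x|^{-1/2}.\tag{4}$$

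Put $\kappa=\frac12(\alpha-\frac12)>0$. A dyadic decomposition gives, for all $x$ and all $a>0$,
$$\int_{|x-y|\le a}\frac{d\mu(y)}{|x-y|^{1/2}}\lesssim a^{2\kappa},\qquad \int\frac{2^{j/2}\,d\mu(y)}{(1+2^j|x-y|)^2}\lesssim2^{-2\kappa j}.\tag{5}$$

**Linearization.** By monotone convergence we may assume that finitely many $f_j$ are nonzero and that $t$ ranges over a finite set. It suffices to prove
$$\sum_j\int_E|e^{it(x)\Delta}f_j(x)|\,d\mu(x)\lesssim\|c\|_{\ell^{p,1}}\,\mu(E)^{1-1/p}\tag{6}$$
for every Borel set $E$ with $0<\mu(E)<\infty$ and every Borel function $t(x)$ taking finitely many values.

Choose unimodular Borel functions $g_j$ with $g_j(x)e^{it(x)\Delta}f_j(x)\ge0$. For $F\subset E$ define
$$v_j(F)(\xi)=2^{-j/4}\psi(2^{-j}\xi)\int_Fe^{i(x\xi-t(x)\xi^2)}g_j(x)\,d\mu(x).$$
By Cauchy–Schwarz, the left side of (6) is $\lesssim\sum_jc_j\|v_j(E)\|_2$. Also,
$$|\langle v_j(F),v_j(F')\rangle|\le\int_F\int_{F'}|K_j(x-y,t(x)-t(y))|\,d\mu(y)\,d\mu(x).\tag{7}$$

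We claim that every set $S\subset\mathbb Z$ with $n$ elements satisfies
$$\sum_{j\in S}\|v_j(E)\|_2\lesssim n^{1/p}\mu(E)^{1-1/p}.\tag{8}$$
Given (8), the $k$-th largest of the numbers $\|v_j(E)\|_2$ is $\lesssim k^{1/p-1}\mu(E)^{1-1/p}$. The rearrangement inequality then gives (6).

**Proof of (8).** Since $\mu$ has no atoms, there are a partition $E=E_1\sqcup\dots\sqcup E_n$ and numbers $\tau_0\le\dots\le\tau_n$ such that
$$\mu(E_i)=\mu(E)/n=:\rho^\alpha,\qquad t(E_i)\subset[\tau_{i-1},\tau_i].$$
Put $\ell_i=\tau_i-\tau_{i-1}$, $v_{j,i}=v_j(E_i)$ and $\Lambda=\rho^{\alpha-1/4}$. The right side of (8) equals $n\Lambda$, and $\Lambda^2=\rho^{\alpha+2\kappa}$.

Splitting at $|x-y|=\rho$ and using (5), we find $\int_{E_i}|x-y|^{-1/2}d\mu(y)\lesssim\rho^{2\kappa}$. So (4) and (7) give
$$\sum_j\|v_{j,i}\|_2^2\lesssim\Lambda^2\quad\text{for each }i.\tag{9}$$

We divide the pairs $(j,i)$ into three classes.

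*Low pairs: $2^j\rho\le1$.* By (2),
$$\|v_{j,i}\|_2\lesssim2^{j/4}\rho^\alpha=\Lambda(2^j\rho)^{1/4}.$$

*Short pairs: $2^j\rho>1$ and $2^j\ell_i<\rho$.* On $E_i\times E_i$ we have $|t(x)-t(y)|\le\ell_i$. By (3) and (5),
$$\|v_{j,i}\|_2\lesssim\Lambda\big[(2^j\rho)^{-\kappa}+(2^j\ell_i/\rho)^\kappa\big].$$

For fixed $i$, these bounds are geometric series in $j$ over the stated ranges, with sum $O(\Lambda)$. By the triangle inequality, the low and short pairs contribute $O(n\Lambda)$ to (8).

*Long pairs: $2^j\rho>1$ and $2^j\ell_i\ge\rho$.* Put $w_{j,i}=(2^j\ell_i/\rho)^{-1/4}$ for long pairs, and $w_{j,i}=0$ otherwise. Then $\sum_jw_{j,i}\lesssim1$ for each $i$.

Fix $j$, and let $i_1<\dots<i_m$ be the indices $i$ for which $(j,i)$ is long. If $b\ge a+2$, then the sets $t(E_{i_a})$ and $t(E_{i_b})$ are at distance at least $\max(\ell_{i_{a+1}},\ell_{i_{b-1}})$. By (2) and (7),
$$|\langle v_{j,i_a},v_{j,i_b}\rangle|\lesssim\rho^{2\alpha}(2^j\ell_{i_{a+1}})^{-1/4}(2^j\ell_{i_{b-1}})^{-1/4}=\Lambda^2w_{j,i_{a+1}}w_{j,i_{b-1}} .$$
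Now expand the square of the norm, and use Cauchy–Schwarz for the terms with $|a-b|\le1$. This gives
$$\Big\|\sum_{a=1}^mv_{j,i_a}\Big\|_2\lesssim\Big(\sum_i\|v_{j,i}\|_2^2\Big)^{1/2}+\Lambda\sum_iw_{j,i}.$$
Sum over $j\in S$. By Cauchy–Schwarz and (9), the first term contributes $\lesssim n^{1/2}(n\Lambda^2)^{1/2}=n\Lambda$. The second term also contributes $O(n\Lambda)$. This proves (8). ∎

## 3. Every solution is locally a free solution

In this section $d\ge1$ and $V$ is admissible.

Let $V_1=V*\eta$, the convolution in $x$ with a fixed even $\eta\in C_c^\infty$ of integral one, and let $V_2=V-V_1$. Admissibility and Taylor's formula give
$$|\nabla V_1|\lesssim\langle x\rangle,\qquad|\partial_x^\beta V_1|\le C_\beta A\quad(|\beta|\ge2),\qquad|V_2|+|\nabla V_2|\lesssim A .$$

By Fujiwara's theorem [F], $-\Delta+V_1$ has a strongly continuous unitary propagator $U_1(t,\tau)$, and Schwartz data give solutions in $C^1([0,1];\mathcal S)$. The propagator $U$ is obtained from $U_1$ and the bounded perturbation $V_2$ by Duhamel's formula.

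Let $\Sigma=\{f\in H^1:xf\in L^2\}$ with its natural norm. Commuting $x$ and $\nabla$ with the equation and using Gronwall's inequality shows that $U_1(t,\tau)$ is uniformly bounded on $\Sigma$. So is multiplication by $V_2$. Therefore
$$\|U(t,\tau)\|_{\Sigma\to\Sigma}\lesssim1\qquad(t,\tau\in[0,1]).\tag{10}$$

The next lemma is a local smoothing estimate with no weight on the data. Its proof uses a positive commutator as in Doi [Do], and the WKB velocity field as in Carles [Car].

**Lemma 5.** There is $T=T(A,d)\in(0,1]$ such that, for all $\chi\in C_c^\infty(\mathbb R^d)$ and $0\le s\le1$,
$$\|\chi U(t)f\|_{L^2([0,T];H^{s+1/2})}\le C_{\chi,V}\|f\|_{H^s}.$$

*Proof.* We may assume that $\chi$ is real. By interpolation it suffices to treat $s=0$ and $s=1$. Let $\phi\in\mathcal S$ and $v(t)=U_1(t,\tau)\phi$.

**The case $s=0$.** Put
$$m=(1+|x|^2+|\xi|^2)^{1/2},\qquad a(x,\xi)=\frac{x\cdot\xi}{\langle x\rangle m},\qquad\mathsf A=a(x,D).$$
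Then $|\partial_x^\beta\partial_\xi^\gamma a|\lesssim m^{-|\gamma|}$, so $\mathsf A$ is bounded on $L^2$. Write
$$V_1(x)-V_1(y)=\nabla V_1(x)\cdot(x-y)+\sum_{|\gamma|=2}R_\gamma(x,y)(x-y)^\gamma,$$
where the $R_\gamma$ and all their derivatives are bounded. After integration by parts in $\xi$, the commutator $[V_1,\mathsf A]$ has amplitude
$$i\nabla V_1(x)\cdot\nabla_\xi a-\sum_{|\gamma|=2} R_\gamma\,\partial_\xi^\gamma a .$$
This amplitude and all its derivatives are bounded. By the Calderón–Vaillancourt theorem, $[V_1,\mathsf A]$ is bounded on $L^2$, uniformly in $t$.

Up to a bounded operator, $i[-\Delta,\mathsf A]$ has symbol $2\xi\cdot\nabla_xa\in S^1_{1,0}$. We have
$$\xi\cdot\nabla_xa=\frac{\langle x\rangle^2|\xi|^2-(x\cdot\xi)^2}{\langle x\rangle^3m}-\frac{(x\cdot\xi)^2}{\langle x\rangle m^3}\ge\frac{|\xi|^2}{\langle x\rangle^3m}-1\ge c\chi(x)^2\langle\xi\rangle-C .$$
The sharp Gårding inequality now gives
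$$\frac d{dt}\operatorname{Re}\langle\mathsf Av,v\rangle\ge c\|\chi v\|_{H^{1/2}}^2-C\|v\|_2^2 .$$
Integrating in $t$, we obtain, uniformly in $\tau$,
$$\|\chi U_1(t,\tau)\phi\|_{L^2([0,1];H^{1/2})}\lesssim\|\phi\|_2.\tag{11}$$
Since $V_2$ is bounded, Duhamel's formula and Minkowski's inequality give the same bound for $U$.

**The case $s=1$.** Solve
$$\dot Y=2\Xi,\qquad\dot\Xi=-\nabla V_1(t,Y),\qquad Y(0,y)=y,\quad\Xi(0,y)=0 .$$
All $y$-derivatives of $(Y,\Xi)$ of positive order are bounded, and $\partial_yY=I+O(t^2)$. Choose $T$ so that $\|\partial_yY-I\|\le1/2$ on $[0,T]$. Then $Y(t,\cdot)$ is a global diffeomorphism, and the formula $b(t,Y(t,y))=\Xi(t,y)$ defines a vector field $b$. It satisfies
$$\partial_tb+2(b\cdot\nabla)b+\nabla V_1=0,\qquad b(0)=0,\qquad |b|\lesssim\langle x\rangle,$$
and its spatial derivatives of positive order are bounded. (For $V=|x|^2$ we get $b=-x\tan2t$, which has these properties for any $T<\pi/4$.)

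Let $Z=-i\nabla-b$ and $\mathcal P=i\partial_t+\Delta-V_1$. The equation for $b$ gives
$$[\mathcal P,Z_k]=-2i\nabla b_k\cdot Z-\Delta b_k .$$
Put $N_t(\phi)=\|\phi\|_2+\|Z(t)\phi\|_2$. Then $\|\mathcal PZv(t)\|_2\lesssim N_t(v(t))$. Gronwall's inequality gives $N_t(v(t))\lesssim N_\tau(\phi)$ for $t,\tau\in[0,T]$.

Duhamel's formula for $Zv$ and (11) then give $\|\chi Zv\|_{L^2H^{1/2}}\lesssim N_\tau(\phi)$. Since $-i\nabla(\chi v)=\chi Zv+(\chi b-i\nabla\chi)v$, another use of (11) yields
$$\sup_{0\le t\le T}N_t(v(t))+\|\chi v\|_{L^2([0,T];H^{3/2})}\lesssim N_\tau(\phi).$$
This extends to $\phi\in\Sigma$ by density. Because $N_t(V_2\phi)\lesssim N_t(\phi)$, Duhamel's formula and Gronwall's inequality give the same bound for $U$. Finally, $N_0(f)\approx\|f\|_{H^1}$, and $\Sigma$ is dense in $H^1$. ∎

**Proposition 6.** Fix $R\ge1$. There is a linear operator $W$, bounded on $H^s$ for all $0\le s\le1$, such that for $f\in L^2$ and $0\le t\le T$,
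$$U(t)f=e^{it\Delta}Wf+\int_0^te^{i(t-\tau)\Delta}F(\tau)\,d\tau+\Theta(t)\quad\text{on }B_R.\tag{12}$$
Here $\Theta$ is continuous on $[0,T]\times B_R$, and
$$\|\Theta\|_\infty\lesssim\|f\|_2,\qquad\|F\|_{L^2([0,T];H^{s+1/2})}\lesssim\|f\|_{H^s}\quad(0\le s\le\tfrac12).$$

*Proof.* Take $\chi\in C_c^\infty$ equal to $1$ on $B_{100R}$. Put $G=2\nabla\chi\cdot\nabla u+(\Delta\chi)u$ and $F=-i\chi Vu$. Then
$$\chi u(t)=e^{it\Delta}(\chi f)+\int_0^te^{i(t-\tau)\Delta}\big(F(\tau)-iG(\tau)\big)\,d\tau .$$
Compactly supported Lipschitz functions are multipliers of $H^\sigma$ for $0\le\sigma\le1$. So Lemma 5 gives the bound for $F$. It also gives $\|G\|_{L^2H^{s-1/2}}\lesssim\|f\|_{H^s}$ for $0\le s\le1$.

We split $G$ into incoming and outgoing parts, as in scattering theory. By a finite smooth partition of unity, write $G=\sum_kG_k$, where $G_k$ is supported in a compact subset of $B(y_k,R)$ and $|y_k|\ge100R$. Let $\omega_k=y_k/|y_k|$.

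Choose smooth functions with $m_k^0+m_k^++m_k^-=1$ as follows. The function $m_k^0$ has compact support. The functions $m_k^\pm$ are homogeneous of degree $0$ for large $\xi$ and are supported in
$$\{|\xi|\ge1,\ \pm\xi\cdot\omega_k\ge-|\xi|/2\}.$$

The kernel of $e^{i\sigma\Delta}m_k^\pm(D)$ is an oscillatory integral with phase $\Phi=(x-y)\cdot\xi-\sigma|\xi|^2$. Let $x\in B_R$, $y\in B(y_k,R)$ and $\pm\sigma\ge0$. The direction of $y-x$ is within $1/25$ of $\omega_k$. So on the support of $m_k^\pm$ we have $(y-x)\cdot\sigma\xi\ge-\frac35|y-x||\sigma\xi|$, and therefore
$$|\nabla_\xi\Phi|=|y-x+2\sigma\xi|\gtrsim1+|\sigma||\xi| .$$
Thus $\nabla_\xi\Phi/|\nabla_\xi\Phi|^2$ obeys uniform symbol bounds of order $0$ in $\xi$. Each integration by parts gains a factor $|\xi|^{-1}$. The kernel is therefore smooth in $(\sigma,x,y)$ on this region, with bounded derivatives. The same is clear for $m_k^0$.

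Define
$$Wf=\chi f-i\sum_k\int_0^Te^{-i\tau\Delta}m_k^-(D)G_k(\tau)\,d\tau$$
and
$$\Theta(t)=-i\sum_k\int_0^te^{i(t-\tau)\Delta}(m_k^0+m_k^+)(D)G_k(\tau)\,d\tau+i\sum_k\int_t^Te^{i(t-\tau)\Delta}m_k^-(D)G_k(\tau)\,d\tau .$$
Then (12) holds. Only the smooth kernels occur in $\Theta$. Hence $\Theta$ is continuous on $[0,T]\times B_R$ and is bounded by $C\|G\|_{L^1H^{-1/2}}\lesssim\|f\|_2$.

It remains to bound $W$. The free estimate $\|\zeta e^{it\Delta}h\|_{L^2([0,1];H^{\sigma+1/2})}\lesssim\|h\|_{H^\sigma}$ holds for $\zeta\in C_c^\infty$ and all real $\sigma$. It follows from (11) with $V_1=0$ by commuting $\langle D\rangle^\sigma$ with $\zeta$. Its dual form, with $\sigma=-s$, gives
$$\Big\|\int_0^Te^{-i\tau\Delta}G_k(\tau)\,d\tau\Big\|_{H^s}\lesssim\|G_k\|_{L^2H^{s-1/2}} .$$
So $W$ is bounded on $H^s$ for $0\le s\le1$. ∎

## 4. Proof of Theorem 1(a)

Let $d=1$. We first record three facts.

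**(F1)** By Lemma 5 and the Sobolev embedding, $\|U(t)f\|_{L^2((0,T);C[-R,R])}\lesssim_R\|f\|_{H^{1/8}}$.

**(F2)** For $J\subset(0,T)$, the map $(f,x)\mapsto\mathcal M_Jf(x)$ is lower semicontinuous on $H^{1/8}\times\mathbb R$. Indeed, it is the supremum of $|\int_Ju(t,x)\varphi(t)\,dt|$ over $\varphi\in L^2(J)$ with $\|\varphi\|_1\le1$. Each of these maps is continuous by (F1).

**(F3)** If $f\in H^1$, then $u$ is continuous on $[0,T]\times\mathbb R$, because each term of (12) is.

Let $\alpha=p/4$. Since $W$ is bounded on $L^2$ and on $H^1$, we have $\|P_jWP_k\|_{2\to2}\lesssim\min(1,2^{k-j})$. Hence
$$c_j(Wf)\lesssim\sum_k2^{-|j-k|/4}c_k(f),$$
and $W$ is bounded on $X^{p,1}$. For $f\in H^1$, (12) and the Sobolev embedding give
$$\mathcal Mf\le\sup_t\sum_{j\ge1}|e^{it\Delta}P_jWf|+C\|f\|_{H^{1/8}}\quad\text{on }B_R .$$
Proposition 4 now gives (1) for $f\in H^1$. The general case follows from density, (F2) and Fatou's lemma.

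We also need to control the averages that define $f(x)$. Let $M$ be the centered Hardy–Littlewood maximal operator, and fix $s$ with $(1-\alpha)/2<s<1/4$. Write $f=\mathcal G_s*h$, where $\mathcal G_s$ is the Bessel kernel. Then $Mf\le\mathcal G_s*Mh$ everywhere. Since $1-2s<\alpha$, the function $\mathcal G_{2s}*\mu$ is bounded. By $TT^*$ and Schur's test, convolution with $\mathcal G_s$ maps $L^2(dx)$ to $L^2(\mu)$. Therefore
$$\|Mf\|_{L^2(\mu)}\lesssim\|f\|_{H^s}\lesssim\|f\|_{p,1}.\tag{13}$$

Given $f\in X^{p,1}$, choose $f_N\in\mathcal S$ with $\|f-f_N\|_{p,1}\le2^{-N}$. Let $E$ be the set of $x\in B_R$ at which
$$\mathcal M(f-f_N)(x)+M(f-f_N)(x)$$
does not tend to $0$. This is a Borel set. By (1), (13) and the Borel–Cantelli lemma, $\mu(E)=0$ for every $\alpha$-dimensional $\mu$ supported in $B_R$. Frostman's lemma gives $\mathcal H^\alpha(E)=0$.

Let $x\in B_R\setminus E$. The continuous functions $t\mapsto U(t)f_N(x)$ converge uniformly on $[0,T]$, and their limit equals $u(\cdot,x)$ a.e. Its value at $0$ is $\lim f_N(x)$. Since $M(f-f_N)(x)\to0$, the averages of $f$ at $x$ converge to the same number. So $x$ is regular. As $R$ is arbitrary, (a) follows. ∎

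## 5. Proof of Theorem 1(b) and (c)

We use travelling packets, as in [DK]. We stack many generations of them, so that their heights add while their norms add only in $\ell^r$.

**Lemma 7.** Let $I\subset[-R,R]$ be a closed interval of length $\delta\in(0,1]$, and let $t_0\in(0,T)$. For all sufficiently large $\lambda=2^l$ there is $h\in\Sigma$ with the following properties.

1. $\|h\|_2+\lambda^{-1}\|h\|_\Sigma\le C(\delta/\lambda)^{1/4}$, where $C=C(V,R)$.
2. For each $x\in I$ and each $\omega\in\mathbb C$ with $|\omega|=1$, there is $t$ with $|t-t_0|\le1/\lambda$ and $\operatorname{Re}\big(\bar\omega\,U(t)h(x)\big)\ge1/2$.

*Proof.* Let $x_0$ be the center of $I$, let $\lambda\ge1/\delta$, and put $w=(\delta/\lambda)^{1/2}$. Define
$$\phi(x)=e^{i\lambda(x-x_0)-(x-x_0)^2/(4w^2)},\qquad h=U(0,t_0)\phi .$$
Property 1 follows from unitarity and (10). The free evolution of $\phi$ is
$$e^{i\sigma\Delta}\phi(x)=\Big(1+\frac{i\sigma}{w^2}\Big)^{-1/2}\exp\Big(i\lambda(x-x_0)-i\lambda^2\sigma-\frac{(x-x_0-2\lambda\sigma)^2}{4(w^2+i\sigma)}\Big).$$
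For $|\sigma|\le1/\lambda$, this Gaussian has bounded center and bounded width. Since $|V|\lesssim\langle x\rangle^2$ and $|\partial_xV|\lesssim\langle x\rangle$, we get $\|Ve^{i\sigma\Delta}\phi\|_\Sigma\lesssim\lambda w^{1/2}$. Duhamel's formula, (10) and the embedding $\Sigma\subset L^\infty$ give
$$\|U(t_0+\sigma)h-e^{i\sigma\Delta}\phi\|_\infty\lesssim w^{1/2}\qquad(|\sigma|\le1/\lambda).$$

For $x\in I$ and $\theta\in[0,2\pi]$, take $\sigma=(x-x_0)/(2\lambda)+\theta/\lambda^2$. As $\lambda\to\infty$, uniformly in $x$ and $\theta$,
$$U(t_0+\sigma)h(x)=\Big(1+\frac{i(x-x_0)}{2\delta}\Big)^{-1/2}e^{i\lambda(x-x_0)/2}e^{-i\theta}+o(1).$$
The main term has modulus greater than $0.9$, and its argument can be prescribed by the choice of $\theta$. This proves property 2. ∎

Property 1 implies
$$c_j(h)\lesssim\delta^{1/4}2^{-|j-l|/4},\qquad\|h\|_{H^{1/8}}\lesssim\lambda^{-1/8}.\tag{14}$$

Let $\alpha=p/4$. Let $\mathcal C\subset[0,1]$ be the standard self-similar set whose $k$-th stage consists of $2^k$ intervals of length $2^{-k/\alpha}$. Then $\mathcal H^\alpha(\mathcal C)>0$, and $\mathcal C=[0,1]$ if $\alpha=1$. Put $K=\mathcal C+\mathbb Z$. Fix an integer translate $\mathcal C'$ of $\mathcal C$ and an open interval $J\subset(0,T)$.

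**One generation.** Suppose that $f\in\Sigma$ and $\mathcal M_Jf>a$ on $\mathcal C'$. We claim that for every sufficiently large $k$ there are packets $h_1,\dots,h_{2^k}$, with $\delta=2^{-k/\alpha}$ and with distinct, arbitrarily large frequencies, such that
$$\mathcal M_J\Big(f+\sum_ih_i\Big)>a+\tfrac12\quad\text{on }\mathcal C'.$$

Let $I_1,\dots,I_{2^k}$ be the intervals of the $k$-th stage of $\mathcal C'$. Consider the following properties of a function $g\in\Sigma$.

- $(A_i)$: there is $t\in J$ with $|U(t)g(x)|>a$ for all $x\in I_i\cap\mathcal C'$.
- $(B_i)$: $\mathcal M_Jg>a+\frac12$ on $I_i\cap\mathcal C'$.

By (F3), the sets $\{x:|U(t)f(x)|>a\}$, $t\in J$, form an open cover of $\mathcal C'$. By the Lebesgue number lemma, $f$ satisfies every $(A_i)$ once $k$ is large.

Both properties persist when we add a function in $\Sigma$ that is small enough in $H^{1/8}$. For $(B_i)$, this follows from (F2) and compactness. For $(A_i)$, continuity gives $\varepsilon>0$ and a subinterval $J'\subset J$ such that $|U(t)g|>a+\varepsilon$ on $J'\times(I_i\cap\mathcal C')$. By (F1), a small perturbation is less than $\varepsilon$ on all of $\mathcal C'$ at some time in $J'$.

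We now add the packets one at a time. Suppose that $g=f+h_1+\dots+h_{i-1}$ satisfies $(B_{i'})$ for $i'<i$ and $(A_{i'})$ for $i'\ge i$. Let $t_0$ be a time given by $(A_i)$. Take $h_i$ from Lemma 7 for $I_i$ and $t_0$.

For $x\in I_i\cap\mathcal C'$, choose a unimodular $\omega$ with $\bar\omega\,U(t_0)g(x)=|U(t_0)g(x)|$. Property 2 and the uniform continuity of $U(t)g(x)$ on $[0,T]\times I_i$ show that $g+h_i$ satisfies $(B_i)$ for large $\lambda$. By (14), the other properties persist for large $\lambda$. This proves the claim.

**Many generations.** Start from $f=0$ and $a=-1/2$. Apply the claim $m$ times, with $k_1<\dots<k_m$ and with all frequencies distinct. We obtain $f_m\in\Sigma$ with
$$\mathcal M_Jf_m>(m-1)/2\quad\text{on }\mathcal C'.$$
By (14), $c(f_m)$ is bounded by a constant times the convolution of $(2^{-|j|/4})_j$ with a sequence that has $2^{k_\nu}$ entries equal to $2^{-k_\nu/p}$ for each $\nu\le m$, and zeros elsewhere.

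In the decreasing rearrangement of that sequence, the entries of generation $\nu$ occupy positions at most $2^{k_\nu+1}$. So each generation contributes $O(1)$ to the $r$-th power of the $\ell^{p,r}$ norm. Hence
$$\|f_m\|_{p,r}\lesssim m^{1/r}.$$
Since $r>1$, suitable multiples of the $f_m$ have arbitrarily small norm, while $\mathcal M_J$ of them is arbitrarily large on all of $\mathcal C'$.

**Baire's theorem.** For $N\geq1$ let
$$O(N,\mathcal C')=\{f\in X^{p,r}:\mathcal M_{(0,T/N)}f>N\text{ on }\mathcal C'\}.$$
This set is open, by (F2) and compactness. It is also dense: $\Sigma$ is dense, solutions with data in $\Sigma$ are bounded by (10), and we may add the functions just constructed. The intersection over all $N$ and all $\mathcal C'$ is therefore residual. Each of its elements satisfies the conclusion of (b).

**Proof of (c).** The domain of $\mathcal L^{1/2}$ is $\Sigma$, with equivalent norms. So the dyadic spectral projections $\Pi_k$ of $\mathcal L^{1/2}$ satisfy $\|P_j\Pi_k\|_{2\to2}\lesssim\min(1,2^{k-j})$. As in Section 4, this gives the continuous inclusion $X^{p,r}_{\mathcal L}\subset X^{p,r}$, and (a) follows for the Hermite spaces.

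For (b), property 1 of Lemma 7 also gives (14) with $\Pi_j$ in place of $P_j$. Since $\Sigma$ is dense in $X^{p,r}_{\mathcal L}$, the proof above applies unchanged. ∎

## 6. Proof of Theorem 2

**(a)** Sjölin [Sj] and Vega [V] proved that the free maximal operator maps $H^\sigma$ to $L^2(B_R)$ for $\sigma>1/2$. Let $z(t)$ be the integral term in (12). By Minkowski's inequality,
$$\Big\|\operatorname*{ess\,sup}_{0<t<\varepsilon}|z(t)|\Big\|_{L^2(B_R)}\lesssim\int_0^\varepsilon\|F(\tau)\|_{H^{s+1/2}}\,d\tau\lesssim\varepsilon^{1/2}\|f\|_{H^s}\qquad(0<\varepsilon\le T).$$
The essential supremum is monotone in $\varepsilon$, so $z(t,x)\to0$ for a.e. $x\in B_R$. The term $\Theta$ is bounded and continuous, and $f=Wf+\Theta(0)$ on $B_R$. Since $W$ is bounded on $H^s$, both assertions follow from (12).

**(b)** The positive statement follows from (a) and the free results [Ca, DGL, DZ]. For the negative statement we use two known facts.

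*Nikishin's theorem* (see [GR, Ch. VI]). Let $T_k$ be bounded linear operators from a Hilbert space to $L^2(B_1)$, with $\sup_k|T_kf|<\infty$ a.e. for every $f$. Then there is a set $E\subset B_1$ of positive measure such that $\|\sup_k|T_kf|\|_{L^{2,\infty}(E)}\lesssim\|f\|$.

*The free necessary condition.* Suppose that for all large dyadic $\lambda$, and all $g$ with Fourier support in $B_{2\lambda}$,
$$\Big\|\sup_{0<t<1/\lambda}|e^{it\Delta}g|\Big\|_{L^2(B_1)}\lesssim\lambda^\sigma\|g\|_2 .\tag{15}$$
Then $\sigma\ge s_d$. Indeed, Lee's time localization lemma [L, LR] turns (15) into the local maximal estimate on $H^{\sigma'}$ for every $\sigma'>\sigma$. That estimate requires $\sigma'\ge s_d$ by [DK, B].

Assume that a.e. convergence holds for $V$ on $H^s$, where $0\le s<1/2$. For each dyadic $\lambda\ge2/T$, divide $(0,1/\lambda)$ into intervals of length $\lambda^{-d-2}$. Let
$$\mathcal Nf=\sup_J\Big|\frac1{|J|}\int_JU(t)f\,dt\Big|,$$
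where $J$ runs over all these intervals, for all $\lambda$. For each $\varepsilon>0$, all but finitely many of them lie in $(0,\varepsilon)$. So $\mathcal Nf<\infty$ a.e. for $f\in H^s$. Nikishin's theorem gives a set $E\subset B_1$ of positive measure with $\|\mathcal Nf\|_{L^{2,\infty}(E)}\lesssim\|f\|_{H^s}$.

Let $g$ have Fourier support in $B_{2\lambda}$, with $\|g\|_2=1$, and let $0<t<1/\lambda$. Fix $\psi\in C_c^\infty$ equal to $1$ on $B_{20}$. We compare $e^{it\Delta}g$ with $U(t)(\psi g)$ in three steps.

First, $e^{it\Delta}((1-\psi)g)=O(1)$ on $B_1$. To see this, let $Q$ be a smooth frequency cutoff at scale $\lambda$, equal to $1$ on $B_{3\lambda}$ and supported in $B_{4\lambda}$. For $|x-y|\ge19$, the kernel of $e^{it\Delta}Q$ is $O(\lambda^d(\lambda|x-y|)^{-N})$ for every $N$. The remaining part is $(1-Q)((1-\psi)g)=-(1-Q)(\psi g)$, whose Fourier transform has $L^1$ norm $O(1)$.

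Second, Duhamel's formula gives
$$e^{it\Delta}(\psi g)-U(t)(\psi g)=i\int_0^tU(t)k_\tau\,d\tau,\qquad k_\tau=U(0,\tau)V(\tau)e^{i\tau\Delta}(\psi g).$$
The identity $xe^{i\tau\Delta}=e^{i\tau\Delta}(x-2i\tau\nabla)$ and (10) give $\|k_\tau\|_\Sigma\lesssim\lambda$ for $\tau\le1/\lambda$. The maximal estimate for $U$ is already proved on $H^1$. Hence the essential supremum of this difference over $0<t<1/\lambda$ is $O(1)$ in $L^2(B_1)$.

Third, $|\partial_te^{it\Delta}g|\lesssim\lambda^{2+d/2}$ by Bernstein's inequality. So on an interval of length $\lambda^{-d-2}$, the function $e^{it\Delta}g$ differs from its time average by $O(1)$.

Put $g^*=\sup_{0<t<1/\lambda}|e^{it\Delta}g|$. Since $\|\psi g\|_{H^s}\lesssim\lambda^s$, the three steps give
$$|\{x\in E:g^*(x)>a\}|\lesssim\lambda^{2s}a^{-2}\qquad(a>0).$$
Apply this to the translates $g(\cdot+y)$ and integrate over $y\in B_2$. This yields the same bound with $B_1$ in place of $E$. Since $g^*\lesssim\lambda^{d/2}$, it follows that
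$$\|g^*\|_{L^2(B_1)}\lesssim\lambda^s(\log\lambda)^{1/2}.$$
Thus (15) holds for every $\sigma>s$, and so $s\ge s_d$. ∎

## 7. Proof of Theorem 3

It suffices to treat $d=1$. In higher dimensions one then uses the potential $V(x_1)$ and the datum $f(x_1)e^{-|x'|^2}$. We may also assume that $\Omega(r)\le1+r$.

**The potential.** We construct an even $V$ with $V(0)=V'(0)=0$ and $0\le V''(x)\le\Omega(|x|)$. Every such $V$ satisfies $0\le V\le C\langle x\rangle^3$ with an absolute constant.

Start with $R_0=0$. At stage $k\ge1$, choose $r_k>3R_{k-1}+1$ with $\Omega(r_k-1)\ge2k^2$. Keep $V''=2(k-1)^2$ on $[3R_{k-1},r_k-1]$, and increase it smoothly to $2k^2$ on $[r_k-1,r_k]$. Then keep $V''=2k^2$ on $[r_k,3R]$, where $R=R_k$ will be chosen large. On this last interval $V$ equals a polynomial
$$q(x)=k^2(x-a)^2+b,$$
where $a$ and $b$ do not depend on $R$.

**A falling Gaussian.** Let $f_k(x)=e^{-(x-a-R)^2/2}$. Let $u_k$ and $\gamma$ be its evolutions with the potentials $V$ and $q$ respectively. Explicitly,
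$$|\gamma(t,x)|=\beta^{-1/2}e^{-(x-Y(t))^2/(2\beta^2)},$$
where
$$Y(t)=a+R\cos2kt,\qquad\beta^2=\cos^22kt+k^{-2}\sin^22kt .$$

Let $R$ be large, and let $t_*<\pi/(2k)$ be the first time at which $Y=-k-1$. On $[0,t_*]$ we have $-k-1\le Y\le2R$ and $1/k\le\beta\le1$. The difference $V-q$ vanishes on $[r_k,3R]$ and is $O_k(\langle x\rangle^3)$ everywhere. Therefore
$$\|(V-q)\gamma(t)\|_2\le C_k\big(e^{-|Y(t)|}+e^{-R}\big)\qquad(0\le t\le t_*).$$
Duhamel's formula and dominated convergence give
$$\sup_{0\le t\le t_*}\|u_k(t)-\gamma(t)\|_2\le\varepsilon_k(R),\qquad\varepsilon_k(R)\to0\ \text{ as }R\to\infty .$$
This bound does not depend on the later stages of the construction.

Let $J=\{t\in(0,t_*):|Y(t)|<k+1\}$. For large $R$ we have $kR\le|Y'|\le2kR$ and $\beta\le1.4/k$ on $J$. It follows that $|J|\le4/R$.

If $|x|\le k$, the set of $t\in J$ with $|Y(t)-x|<1/k$ has measure at least $1/(k^2R)$. On this set $|\gamma(t,x)|\ge\frac12k^{1/2}$. So if $\mathcal M_Jf_k(x)\le\frac14k^{1/2}$, then
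$$\int_J|u_k(t,x)-\gamma(t,x)|^2\,dt\ge\frac1{16kR}.$$
By Chebyshev's inequality, the set of such $x\in[-k,k]$ has measure at most $64k\,\varepsilon_k(R)^2$. We fix $R_k$ so large that this is less than $2^{-k}$. This completes the construction of $V$.

The $f_k$ are translates of a single Gaussian. Hence $g_k=k^{-1/4}f_k\to0$ in the Fréchet space $H^\infty=\bigcap_sH^s$. On the other hand, $\mathcal M_{(0,2/k)}g_k>\frac14k^{1/4}$ on $[-k,k]$ outside a set of measure less than $2^{-k}$.

**Baire's theorem.** Let
$$E_N(f)=\{x\in[-N,N]:\mathcal M_{(0,1/N)}f(x)\le N\},\qquad O_N=\{f\in H^\infty:|E_N(f)|<1/N\}.$$

The set $O_N$ is open. Indeed, if $\phi_i\to f$ in $L^2$, then along a subsequence the solutions converge a.e. in $(t,x)$. Along that subsequence, $\limsup_iE_N(\phi_i)\subset E_N(f)$ up to a null set. So the complement of $O_N$ is closed.

The set $O_N$ is dense. If $f\in C_c^\infty$, conservation of energy and $V\ge0$ bound the solution in $H^1\subset L^\infty$. Hence $f+g_k\in O_N$ for all large $k$, and $C_c^\infty$ is dense in $H^\infty$.

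Take $f\in\bigcap_NO_N$. The sets $E_N(f)$ increase with $N$ and their measures tend to $0$, so all of them are null. Outside their union, $\operatorname*{ess\,lim\,sup}_{t\to0^+}|u(t,x)|=\infty$. ∎
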